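\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{definition}[theo]{Definition}

\newcommand{\ZZ}{\mathbb{Z}_2}
\newcommand{\eps}{\varepsilon}
\newcommand{\EE}{\mathbb{E}}
\DeclareMathOperator{\tr}{tr}

\title{Random Cubes and Optimal Degree Bounds\\ for Induced Subgraphs of Cayley Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a $d$-regular Cayley graph of an abelian group of order $N$, let $\eps>0$, and put $r=2+\min\{\log(N/d),\log(1/\eps)\}$. We prove that every set of at least $(\frac12+\eps)N$ vertices of $G$ induces a subgraph of maximum degree $\Omega(d\log r/r)$. For $\ZZ^n$ this improves the bound $\sqrt d$ of Alon and Zheng as soon as $d$ exceeds a constant multiple of $n^2/\log^2n$. We show that the larger of the two bounds is optimal, up to an absolute constant factor, for all $n$, $d$ and $\eps$. In particular we obtain the right order of magnitude in Huang's theorem on the hypercube at every density above one half. For arbitrary vertex-transitive graphs we prove the bound $\Omega(d/\log(2N/d))$, which is also optimal.
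\end{abstract}

\section{Introduction}

Let $B$ be a finite abelian group and let $S=-S$ be a nonempty subset of $B\setminus\{0\}$. The Cayley graph $\Gamma(B,S)$ has vertex set $B$, and $u$ is joined to $u+s$ for each $s\in S$. We do not require it to be connected. Taking $B=\ZZ^n$ and the unit vectors $e_1,\dots,e_n$ gives the hypercube $Q^n$. We write $\Delta(G[U])$ for the maximum degree of the subgraph of $G$ induced on $U$. All logarithms are in base $2$.

In his proof of the Sensitivity Conjecture, Huang \cite{Hu} showed that $\Delta(Q^n[U])\ge\sqrt n$ whenever $U$ contains more than half the vertices. This matches a construction of Chung, F\"uredi, Graham and Seymour \cite{CFGS}. Alon and Zheng \cite{AZ} deduced that
\begin{equation}\label{eq:AZ}
\Delta(G[U])\ge\sqrt d
\end{equation}
for every $d$-regular Cayley graph $G$ of $\ZZ^n$ and every $U$ with $|U|>2^{n-1}$. Potechin and Tsang \cite{PT} extended this to all abelian groups, with the bound $\sqrt{(d+d')/2}$, where $d'$ is the number of involutions in $S$.

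These bounds ignore the order of the group and the size of $U$. It is observed in \cite{AZ} that \eqref{eq:AZ} is far from the truth for random sets $S$ of size at least $Cn$, because such graphs are expanders. Our main result needs no assumption on $S$. Put
\[
r=r(N,d,\eps)=2+\min\{\log (N/d),\ \log(1/\eps)\}.
\]

\begin{theo}\label{t:main}
There is an absolute constant $c>0$ with the following property. Let $G$ be a $d$-regular Cayley graph of an abelian group of order $N$, let $0<\eps\le\frac12$, and let $U$ be a set of at least $(\frac12+\eps)N$ vertices. Then
\[
\Delta(G[U])\ \ge\ c\,d\,\frac{\log r}{r}.
\]
\end{theo}

For example, if $B=\ZZ^n$ and $d=n^3$, then every set of more than half the vertices induces maximum degree $\Omega(n^2\log n)$, whereas \eqref{eq:AZ} gives $n^{3/2}$.

Together with \eqref{eq:AZ}, Theorem \ref{t:main} settles the order of magnitude for $\ZZ^n$ in the whole range of the parameters. Let $f(n,d,\eps)$ be the minimum of $\Delta(G[U])$ over all $d$-regular Cayley graphs $G$ of $\ZZ^n$ and all $U$ with $|U|\ge(\frac12+\eps)2^n$. The quantity studied in \cite{AZ} is $f(n,d)=f(n,d,2^{-n})$, for which $r=n+2-\log d$.

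\begin{theo}\label{t:tight}
For all $1\le d<2^n$ and $0<\eps\le\frac12$,
\[
f(n,d,\eps)=\Theta\Big(\sqrt d+d\,\frac{\log r}{r}\Big),\qquad r=r(2^n,d,\eps),
\]
with absolute implied constants. The upper bound is attained by a connected graph if $d\ge n$, and by $Q^n$ if $d=n$. Moreover, if $q=\lceil\sqrt d\,\rceil$ satisfies $q(1+\lceil\log q\rceil)\le n$, then $f(n,d)=q$.
\end{theo}

Thus \eqref{eq:AZ} is exactly optimal for $d$ up to $(1-o(1))n^2/\log^2n$, and it has the right order of magnitude if and only if $d=O(n^2/\log^2n)$.

The case $d=n$ determines, up to a constant factor, the smallest maximum degree of an induced subgraph of $Q^n$ on $2^{n-1}+j$ vertices, for every $j\ge1$. The problem of a prescribed excess $j$ goes back to a question of Huang; see \cite{HWX}, and \cite{Po} for other product graphs. Hong, Wu and Xia \cite{HWX} showed that the answer for $Q^n$ remains $\lceil\sqrt n\,\rceil$ for $j$ up to $2^{(1-o(1))\sqrt n}$. The closest earlier result on larger excesses that we know is due to Gopalan, Servedio, Tal and Wigderson \cite{GSTW}. Their Fourier tail bound for functions of low sensitivity implies that if $U\subseteq Q^n$ has density $\frac12+\eps$, then $U$ \emph{or its complement} induces maximum degree $\Omega(n/\log(1/\eps))$. The construction for Theorem \ref{t:tight} is adapted from the examples in \cite{CFGS} and \cite{GSTW}.

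Alon and Zheng also asked for analogues of \eqref{eq:AZ} in other groups. No bound growing with $d$ alone is possible: Lehner and Verret \cite{LV} and Garc\'ia-Marco and Knauer \cite{GK} found Cayley graphs of unbounded degree in which more than half the vertices induce maximum degree $1$. We show that Theorem \ref{t:main} does have an analogue for all groups, and indeed for all vertex-transitive graphs.

\begin{theo}\label{t:vt}
Let $G$ be a vertex-transitive graph of degree $d\ge1$ on $N$ vertices. Every set $U$ of more than $N/2$ vertices satisfies
\[
\Delta(G[U])\ \ge\ \frac{d}{3000\log(2N/d)} .
\]
\end{theo}

This is tight up to the constant. In particular, examples like those of \cite{LV,GK} must have $2^{\Omega(d)}$ vertices.

As in \cite{AZ,PT}, the proof of Theorem \ref{t:main} pulls $U$ back to a cube. Here the cube is spanned by a random sample of the generators, in the spirit of the random restrictions of \cite{GSTW}. Section \ref{sec:cube} contains two lemmas on Huang's signed matrix. They show that an unbalanced subset of the cube must contain certain local configurations, and in Section \ref{sec:main} we show that these are very unlikely to appear in the sample. Theorems \ref{t:tight} and \ref{t:vt} are proved in Sections \ref{sec:tight} and \ref{sec:vt}.

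\section{Induced subgraphs of the signed cube}\label{sec:cube}

For $i\in[m]$ let $A_i$ be the matrix indexed by $Q^m$ whose nonzero entries are
\[
A_i(x,x+e_i)=(-1)^{x_1+\dots+x_{i-1}}.
\]
These matrices are symmetric, square to the identity and anticommute. They are edge signings in the sense of \cite{AZ}, and their sum $A$ is Huang's matrix. For every $I\subseteq[m]$ the square of $A_I=\sum_{i\in I}A_i$ is $|I|$ times the identity, so $A_I$ has operator norm $\sqrt{|I|}$.

For $X\subseteq Q^m$ let $A[X]$ be the principal submatrix on $X$, and for $y\in X$ put $D_X(y)=\{i:y+e_i\in X\}$. We use Schur's test: a matrix with absolute row sums at most $a$ and absolute column sums at most $b$ has norm at most $\sqrt{ab}$.

The first lemma bounds $\|A[X]\|$ when each ball uses few directions, apart from a small number of edges at every vertex. The set of directions may change from ball to ball.

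\begin{lemma}\label{l:norm}
Let $X\subseteq Q^m$ and let $a,b,k,\ell$ be positive integers. Suppose that for every $x\in X$,
\begin{enumerate}
\item[(i)] $|D_X(x)|\le b$, and
\item[(ii)] there is a set $J_x\subseteq[m]$ with $|J_x|\le k$ such that $|D_X(y)\setminus J_x|\le a$ for all $y\in X$ at Hamming distance at most $\ell$ from $x$.
\end{enumerate}
Then for every $0<\rho\le1$,
\[
\|A[X]\|\le 2\sqrt{2ab}+\sqrt{k/\rho}+5\rho bk/\sqrt\ell .
\]
\end{lemma}

\begin{proof}
We first replace the sets $J_x$ by vectors $\beta(x)\in[0,1]^m$ that vary slowly with $x$. They will satisfy
\begin{equation}\label{eq:beta}
\|\beta(x)\|_1\le k,\qquad \sum_{i\in D_X(x)}(1-\beta_i(x))\le2a,\qquad \|\beta(x)-\beta(y)\|_1\le \frac{5k}{\sqrt\ell}
\end{equation}
for all $x\in X$ and all neighbors $y\in X$ of $x$.

For $0\le j\le\ell$ let $K_j(x)$ be the set of all $w\in[0,1]^m$ such that $\sum_{i\in D_X(y)}(1-w_i)\le a$ for every $y\in X$ at distance at most $j$ from $x$. This set is compact and convex, and it contains the indicator vector of $J_x$. Let $w^j(x)$ be its point of least Euclidean norm, so that $\|w^j(x)\|_2^2\le k$.

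If $w$ is the point of least norm in a convex set and $u$ is any point of that set, then $\langle u-w,w\rangle\ge0$, that is, $\|u-w\|_2^2\le\|u\|_2^2-\|w\|_2^2$. For adjacent $x,y\in X$ and $j<\ell$ we have $K_{j+1}(x)\subseteq K_j(y)$, and hence
\[
\|w^{j+1}(x)-w^j(y)\|_2^2\le\|w^{j+1}(x)\|_2^2-\|w^j(y)\|_2^2 .
\]
Add the same inequality with $x$ and $y$ exchanged, and sum over $j$. The right side telescopes, giving
\begin{equation}\label{eq:tel}
\sum_{j=0}^{\ell-1}\|w^{j+1}(x)-w^j(y)\|_2^2\le2k .
\end{equation}
Define $\beta_i(x)=\frac1\ell\sum_{j=0}^{\ell-1}w^j_i(x)^2$. The first property in \eqref{eq:beta} is clear, and the second follows from $1-u^2\le2(1-u)$. For the third, write
\[
\ell\,(\beta_i(x)-\beta_i(y))=w_i^0(x)^2-w_i^\ell(x)^2+\sum_{j=0}^{\ell-1}\big(w_i^{j+1}(x)^2-w_i^j(y)^2\big).
\]
By the Cauchy--Schwarz inequality and \eqref{eq:tel},
\[
\ell\,\|\beta(x)-\beta(y)\|_1\le 2k+2\sqrt k\sum_{j=0}^{\ell-1}\|w^{j+1}(x)-w^j(y)\|_2\le2k+2\sqrt k\sqrt{2k\ell}\le5k\sqrt\ell .
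\]
This proves \eqref{eq:beta}.

Next let $\theta_1,\dots,\theta_m$ be independent and uniform in $[0,1]$, and put $I(x)=\{i:\theta_i<\rho\beta_i(x)\}$. Partition $X$ into the classes $X_I=\{x:I(x)=I\}$, and let $C$ be the block diagonal matrix with blocks $A_I[X_I]$. For every unit vector $v\in\mathbb R^X$,
\[
\EE|v^TCv|\le\sum_{x\in X}v(x)^2\,\EE\sqrt{|I(x)|}\le\sqrt{\rho k}.
\]
Therefore the symmetric matrix $\overline C=\rho^{-1}\EE C$ has norm at most $\sqrt{k/\rho}$.

Let $x$ and $y=x+e_i$ lie in $X$. The entry $C(x,y)$ equals $A(x,y)$ if $i\in I(x)=I(y)$, and is zero otherwise. Thus
\[
\overline C(x,y)=A(x,y)\min\{\beta_i(x),\beta_i(y)\}\prod_{j\ne i}\big(1-\rho|\beta_j(x)-\beta_j(y)|\big),
\]
and so
\[
|A(x,y)-\overline C(x,y)|\le(1-\beta_i(x))+(1-\beta_i(y))+5\rho k/\sqrt\ell .
\]
Regard the three terms on the right as nonnegative matrices supported on the edges of $Q^m[X]$. The first has row sums at most $2a$ and column sums at most $b$, and the second is its transpose. The third has row and column sums at most $5\rho bk/\sqrt\ell$. Schur's test gives $\|A[X]-\overline C\|\le2\sqrt{2ab}+5\rho bk/\sqrt\ell$, as required.
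\end{proof}

The second lemma is a quantitative form of Huang's interlacing argument. It also controls the degrees in the complement of the given set, about which Theorem \ref{t:main} assumes nothing.

\begin{lemma}\label{l:trace}
Let $X\subseteq W\subseteq Q^m$ and suppose that $\|A[X]\|\le\sqrt m/10$. Let $W'=Q^m\setminus W$, and let $Y$ be the set of vertices of $W'$ with at least $m/20$ neighbors in $W'$. Then
\[
|W|-|W'|+\frac{|Y|}{25}\le2|W\setminus X| .
\]
\end{lemma}

\begin{proof}
Write
\[
\frac{A}{\sqrt m}=\begin{pmatrix}M&T\\T^T&M'\end{pmatrix}
\]
according to the partition $W\cup W'$. Both $M^2+TT^T$ and $(M')^2+T^TT$ are identity matrices. Hence $M^2$ and $(M')^2$ have the same eigenvalues different from $1$, with the same multiplicities. For the convex function $\varphi(u)=\max\{0,u-1/100\}$ this gives
\[
\tr\varphi(M^2)-\tr\varphi\big((M')^2\big)=(|W|-|W'|)\varphi(1).
\]
By Cauchy interlacing, at most $2|W\setminus X|$ eigenvalues of $M$ lie outside $[-1/10,1/10]$. Since $\|M\|\le1$, the first trace is at most $2|W\setminus X|\varphi(1)$.

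The diagonal entry of $(M')^2$ at $y$ is the number of neighbors of $y$ in $W'$ divided by $m$. By Jensen's inequality, the second trace is at least $\sum_{y\in W'}\varphi\big((M')^2(y,y)\big)\ge|Y|/25$. The lemma follows, as $0<\varphi(1)\le1$.
\end{proof}

\section{The proof of Theorem \ref{t:main}}\label{sec:main}

Let $G=\Gamma(B,S)$ and put $t=d/\Delta(G[U])$. This is finite, because an independent set in a regular graph of positive degree contains at most half the vertices. The main part of the proof bounds $\eps$ and $d/N$ from above when $t$ exceeds a sufficiently large absolute constant $t_0$. We assume $t\ge t_0$ until the last paragraph of the section. Set
\[
m=\lceil t^{1.9}\rceil,\quad a=\lceil100m/t\rceil,\quad b=\lceil10^{-5}t\rceil,\quad \ell=\lceil t^{0.8}\rceil,\quad h=\lceil t^{0.2}\rceil,\quad k=ah,
\]
and let $\rho=t^{-0.78}$ and $\delta=t^{-b/40}$. Then
\begin{equation}\label{eq:par}
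2\sqrt{2ab}+\sqrt{k/\rho}+\frac{5\rho bk}{\sqrt\ell}=(1+o(1))\sqrt{0.008\,m}+O(t^{0.94})+O(t^{0.92})\le\frac{\sqrt m}{10}.
\end{equation}

Given a sequence $\mathbf s=(s_1,\dots,s_m)\in S^m$, put
\[
D(u)=\{i\in[m]:\ u+s_i\in U\text{ or }u-s_i\in U\}\qquad\text{for }u\in U,
\]
and $D(u)=\emptyset$ for $u\notin U$. Let $\Xi$ be the set of vectors in $\{-1,0,1\}^m$ with at most $\ell$ nonzero entries. For $\xi\in\Xi$ write $\xi\cdot\mathbf s=\sum_i\xi_is_i$.

\begin{definition}
Let $\alpha\in\{\frac12,1\}$. An element $u\in B$ is \emph{$\alpha$-rich} for $\mathbf s$ if $|D(u)|\ge\alpha b$, or if there are $\xi^1,\dots,\xi^h\in\Xi$, not necessarily distinct, with
\[
\Big|\bigcup_{j=1}^hD(u+\xi^j\cdot\mathbf s)\Big|\ge\alpha k .
\]
\end{definition}

\begin{lemma}\label{l:rare}
If $\mathbf s$ is uniform in $S^m$, then each fixed $u\in B$ is $\frac12$-rich with probability at most $\delta$.
\end{lemma}

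\begin{proof}
We use the Chernoff bound $\Pr[Z\ge z]\le(e\mu/z)^z$, valid for a binomial variable $Z$ with $\EE Z\le\mu\le z$. For every fixed $v\in B$, the events $i\in D(v)$ are independent and have probability at most $2/t$. Hence
\[
\Pr\big[|D(u)|\ge b/2\big]\le\Big(\frac{4em}{tb}\Big)^{b/2}=\big(O(t^{-0.1})\big)^{b/2}\le\frac\delta2 .
\]

Now fix $\xi^1,\dots,\xi^h$ and let $L$ be the union of their supports, so that $|L|\le\ell h\le k/4$. Expose the $s_i$ with $i\in L$. This determines the elements $u_j=u+\xi^j\cdot\mathbf s$. The indices outside $L$ then belong to $\bigcup_jD(u_j)$ independently, each with probability at most $2h/t$. The expected number that do so is at most $2mh/t\le k/50$. For the union to have size at least $k/2$ there must be at least $k/4$ of them, which has probability at most $(4e/50)^{k/4}\le e^{-k/4}$.

There are at most $(2m+1)^{\ell h}=e^{O(t\log t)}$ choices of $\xi^1,\dots,\xi^h$. Since $k\ge100t^{1.1}$ and $\delta=e^{-O(t\log t)}$, the sum over all choices is at most $\delta/2$.
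\end{proof}

For $\mathbf s\in S^m$ and $z\in B$ define $\pi:Q^m\to B$ by
\[
\pi(x)=z+\sum_{i:\,x_i=1}s_i .
\]
This map need not be injective. Let $W=\pi^{-1}(U)$, let $W'$ and $Y$ be as in Lemma \ref{l:trace}, and let $R$ be the set of $x\in Q^m$ for which $\pi(x)$ is $1$-rich.

\begin{lemma}\label{l:many}
For all $\mathbf s$ and $z$ we have $|W|-|W'|+|Y|/25\le2|R|$.
\end{lemma}

\begin{proof}
Let $X=W\setminus R$. By \eqref{eq:par} and Lemma \ref{l:trace}, it suffices to check the hypotheses of Lemma \ref{l:norm}. For $y\in X$ we have $D_X(y)\subseteq D(\pi(y))$, which gives (i).

For (ii), fix $x\in X$ and start with $J=\emptyset$. As long as some $y\in X$ within distance $\ell$ of $x$ satisfies $|D_X(y)\setminus J|>a$, add $D_X(y)$ to $J$. Each such $y$ has $\pi(y)=\pi(x)+\xi\cdot\mathbf s$ for some $\xi\in\Xi$. As $\pi(x)$ is not $1$-rich, a union of at most $h$ of the sets $D_X(y)$ has fewer than $k=ah$ elements. So the process stops after fewer than $h$ steps, with $|J|<k$, and we take $J_x=J$.
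\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Let $H$ be the set of vertices of $B\setminus U$ with more than $d/10$ neighbors in $B\setminus U$. Choose $\mathbf s$ and $z$ uniformly and independently. For each $x\in Q^m$, the element $\pi(x)$ is uniform in $B$ and independent of $\mathbf s$. Thus $\Pr[x\in W]\ge\frac12+\eps$, and $\Pr[x\in R]\le\delta$ by Lemma \ref{l:rare}.

Given $\pi(x)$, the elements $\pi(x+e_i)=\pi(x)\pm s_i$ are independent uniform neighbors of $\pi(x)$. If $\pi(x)\in H$, then with probability at least $1/2$ at least $m/20$ of them lie outside $U$, since $m$ is large. Hence $\Pr[x\in Y]\ge|H|/(2N)$. Taking expectations in Lemma \ref{l:many} and dividing by $2^m$ gives
\begin{equation}\label{eq:exp}
2\eps+\frac{|H|}{50N}\le2\delta .
\end{equation}
In particular $\eps\le\delta$.

We claim that also $d/N\le10^4\delta$. If $|H|\ge d/100$ this follows from \eqref{eq:exp}, so suppose that $|H|<d/100$. Let $g=\sigma+\sigma'$, where $\sigma,\sigma'$ are independent and uniform in $S$. For $v\in U$, the element $v+\sigma$ lies in $U$ with probability at most $1/t$, and in $H$ with probability at most $1/100$. If it lies in neither, then $v+g\notin U$ with probability at most $1/10$. Therefore
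\begin{equation}\label{eq:shift}
\Pr[v+g\notin U]\le\frac1t+\frac1{100}+\frac1{10}\le\frac18\qquad\text{for every }v\in U.
\end{equation}

Fix any $\mathbf s\in S^m$. Averaging over $z$ shows that $|W|>|W'|$ for some $z$, so by Lemma \ref{l:many} there is a $1$-rich element $u$. For any $v\in B$ and $i\in D(v)$, applying \eqref{eq:shift} to $v$ and to a neighbor $v\pm s_i\in U$ gives $\Pr[i\notin D(v+g)]\le1/4$. Consider the set of indices witnessing that $u$ is $1$-rich, which is either $D(u)$ or $\bigcup_jD(u+\xi^j\cdot\mathbf s)$. By Markov's inequality, with probability at least $1/2$ at least half of these indices belong to the corresponding set for $u+g$. In that case $u+g$ is $\frac12$-rich. Since $g$ takes each value with probability at most $1/d$, at least $d/2$ elements of $B$ are $\frac12$-rich.

This holds for every $\mathbf s$, while by Lemma \ref{l:rare} the average number of $\frac12$-rich elements is at most $\delta N$. Hence $d/N\le2\delta$, proving the claim.

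We have shown that if $t\ge t_0$ then $\max\{\eps,d/N\}\le10^4t^{-b/40}$, and therefore $r\ge10^{-7}\,t\log t$. If also $t\ge\sqrt r$, this gives $t\le2\cdot10^7\,r/\log r$. In the remaining case $t<\max\{t_0,\sqrt r\}=O(r/\log r)$. In both cases $\Delta(G[U])=d/t=\Omega(d\log r/r)$.
\end{proof}

\section{The proof of Theorem \ref{t:tight}}\label{sec:tight}

The following example is a quotient of the one built from Hamming codes in \cite[Section 7]{GSTW}, with a parity check added in each block. It has the block structure of the example in \cite{CFGS}, but a block with $q$ generators occupies only about $\log q$ coordinates.

\begin{lemma}\label{l:ex}
Let $q\ge1$ be an integer and let $n_0=q(1+\lceil\log q\rceil)$. There are a spanning set $S_0$ of $q^2$ nonzero vectors in $\ZZ^{n_0}$ and a set $U_0$ of $2^{n_0-1}+1$ vertices that induces maximum degree at most $q$ in $\Gamma(\ZZ^{n_0},S_0)$.
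\end{lemma}

\begin{proof}
Put $\kappa=1+\lceil\log q\rceil$. Since $\kappa\le q\le2^{\kappa-1}$, there is a set $T\subseteq\ZZ^\kappa$ of $q$ vectors of odd weight containing the unit vectors. Split the $n_0$ coordinates into $q$ blocks of length $\kappa$. Let $S_0$ consist of the vectors that equal a member of $T$ on one block and vanish on the others.

Let $F(x)=1$ if all blocks of $x$ are nonzero, and $F(x)=0$ otherwise. Color $x$ by $(-1)^{|x|+F(x)}$, where $|x|$ is the Hamming weight. An edge is monochromatic exactly when $F$ changes along it. If $F(x)=1$, then at most one generator in each block changes $F$. If $F(x)=0$, fix a zero block of $x$; only the $q$ generators of that block can change $F$. Both color classes thus induce maximum degree at most $q$. Finally,
\[
\sum_x(-1)^{|x|+F(x)}=-2\sum_x(-1)^{|x|}F(x)=-2(-1)^q,
\]
so one class has $2^{n_0-1}+1$ elements.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:tight}]
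The lower bounds follow from \eqref{eq:AZ} and Theorem \ref{t:main}.

For the upper bounds take $q,n_0,S_0,U_0$ as in Lemma \ref{l:ex}. Put $\mu=\lceil d/q^2\rceil$ and suppose that $\mu\le2^{n-n_0}$. Choose a list of $d$ elements of $S_0$ in which none appears more than $\mu$ times, and a linear surjection $\psi:\ZZ^n\to\ZZ^{n_0}$. The fibers of $\psi$ have size $2^{n-n_0}$, so the terms of the list can be lifted to $d$ distinct vectors. Let $S$ be the set of these lifts. Then $U=\psi^{-1}(U_0)$ has density $\frac12+2^{-n_0}$ and induces maximum degree at most $q\mu$ in $\Gamma(\ZZ^n,S)$.

If $d\ge n$, we may let the list begin with a basis of $\ZZ^{n_0}$, define $\psi(e_i)$ to be its $i$th term for $i\le n$, and use $e_i$ as the lift of that term. The graph is then connected, and for $d=n$ it is $Q^n$.

Taking $q=\lceil\sqrt d\,\rceil$, so that $\mu=1$, proves the last assertion of the theorem. For the first, we may assume that $r\ge3$, as otherwise the trivial upper bound $d$ suffices. Let $q\ge1$ be the largest integer with $q^2\le d$ and $q(1+\lceil\log q\rceil)\le r-2$. Then $q=\Omega(\min\{\sqrt d,r/\log r\})$. By the definition of $r$ we have $2^{-n_0}\ge\eps$ and $\mu\le d\le2^{n-n_0}$. Hence
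\[
f(n,d,\eps)\le q\mu\le\frac{2d}q=O\Big(\sqrt d+d\,\frac{\log r}r\Big).\qedhere
\]
\end{proof}

\section{Vertex-transitive graphs}\label{sec:vt}

A general vertex-transitive graph need not contain large cubes, so we use random walks instead. It is a familiar principle, going back to Kesten's work on amenability \cite{Ke}, that slowly decaying return probabilities yield almost invariant vectors. We need almost invariance along \emph{every} edge that the walk uses, and we obtain it by optimizing the edge weights. Throughout this section $G$ is as in Theorem \ref{t:vt}, and
\[
K=N/d,\qquad t=\lceil100\log(2K)\rceil,\qquad\eta=1/20 .
\]
We denote by $\mathbf 1_x$ the indicator vector of a vertex $x$.

\begin{lemma}\label{l:walk}
There is a symmetric stochastic matrix $P$, supported on the edges of $G$, invariant under the automorphisms of $G$, and with entries at most $2/d$, for which the following holds. The numbers $p_j=P^{2j}(x,x)$, which do not depend on $x$, satisfy $p_t\le p_{t-1}\le p_{t-2}\le(1+\eta)p_t$, and
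\begin{equation}\label{eq:inv}
\|P^t\mathbf 1_x-P^{t-1}\mathbf 1_y\|_2^2\le3\eta p_t\qquad\text{whenever }P(x,y)>0 .
\end{equation}
\end{lemma}

\begin{proof}
The edge orbits of the automorphism group are regular spanning subgraphs. Let $M_1,\dots,M_s$ be their adjacency matrices and $d_1,\dots,d_s$ their degrees. For nonzero $\lambda\in[0,1]^s$ put
\[
M_\lambda=\sum_i\lambda_iM_i,\qquad d_\lambda=\sum_i\lambda_id_i,\qquad\Phi(\lambda)=\frac{\tr M_\lambda^{2t}}{d_\lambda^{\,2t(1-\eta)}} .
\]
We have $\tr M_\lambda^{2t}\le d_\lambda^{2t-2}\tr M_\lambda^2\le Nd_\lambda^{2t-1}$, so $\Phi(\lambda)\le Nd_\lambda^{2t\eta-1}$. In particular $\Phi(\lambda)\to0$ as $\lambda\to0$, and $\Phi$ attains its maximum. Let $\lambda$ be a maximizer. Since $\Phi(1,\dots,1)\ge d^{2t\eta}$, we get $(d/d_\lambda)^{2t\eta-1}\le K$. As $2t\eta-1>\log K$, it follows that $d_\lambda\ge d/2$. Set $P=M_\lambda/d_\lambda$.

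The sequence $p_j=N^{-1}\tr P^{2j}$ is nonincreasing and log-convex, with $p_1\le2/d$ and $p_t\ge1/N$. The ratios $p_{j-1}/p_j$ for $2\le j\le t$ are therefore nonincreasing, and their product is at most $2K$. Thus $p_{t-2}/p_t\le(2K)^{2/(t-1)}\le2^{2/99}<1+\eta$.

If $P(x,y)>0$, then $xy$ lies in an orbit $i$ with $\lambda_i>0$. By maximality, the partial derivative of $\ln\Phi$ in $\lambda_i$ is nonnegative, that is,
\[
\frac{\tr(M_iM_\lambda^{2t-1})}{\tr M_\lambda^{2t}}\ge(1-\eta)\frac{d_i}{d_\lambda}.
\]
The entries of $P^{2t-1}$ are constant on the orbit, so the left side equals $d_iP^{2t-1}(x,y)/(d_\lambda p_t)$. Hence $P^{2t-1}(x,y)\ge(1-\eta)p_t$. The left side of \eqref{eq:inv} is $p_t+p_{t-1}-2P^{2t-1}(x,y)$, which is at most $3\eta p_t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:vt}]
Let $P$ be as in Lemma \ref{l:walk}, let $U'$ be the complement of $U$, and put $\Delta=\Delta(G[U])$ and $\omega=\sum_{x,y\in U}P(x,y)$. Since $P$ is symmetric and stochastic,
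\[
\omega-\sum_{x,y\in U'}P(x,y)=|U|-|U'|>0 .
\]
Call an ordered pair $(u,v)$ a \emph{defect} if $u,v$ both lie in $U$ or both lie in $U'$. Then $\omega>0$, and the sum of $P(u,v)$ over all defects is at most $2\omega$.

Let $Z_j=U'$ for even $j$ and $Z_j=U$ for odd $j$. Every walk of length $j$ from $U$ to $Z_j$ uses a defect. Define
\[
E_j(x)=\sum_{z\in Z_j}P^j(x,z)^2\qquad\text{for }x\in U.
\]
Give a walk the product of the entries of $P$ along it as its weight. Then $\sum_{x\in U}E_j(x)$ is at most the total weight of closed walks of length $2j$ with a defect among their first $j$ steps. The closed walks having $(u,v)$ as a specified step have total weight $P(u,v)P^{2j-1}(v,u)$. By Cauchy--Schwarz, $P^{2j-1}(v,u)\le\sqrt{p_jp_{j-1}}\le p_{j-1}$. Consequently
\begin{equation}\label{eq:E}
\sum_{x\in U}E_j(x)\le2j\omega p_{j-1}\le3t\omega p_t\qquad\text{for }j\in\{t-1,t\}.
\end{equation}

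Now let $x,y\in U$ with $P(x,y)>0$. The sets $Z_t$ and $Z_{t-1}$ are complementary, so by \eqref{eq:inv},
\[
p_t=E_t(x)+\sum_{z\in Z_{t-1}}P^t(x,z)^2\le E_t(x)+2E_{t-1}(y)+6\eta p_t .
\]
Thus $0.7p_t\le E_t(x)+2E_{t-1}(y)$. Multiply by $P(x,y)$ and sum over $x,y\in U$. Since $\sum_{y\in U}P(x,y)\le2\Delta/d$ for every $x\in U$, inequality \eqref{eq:E} gives
\[
0.7\,\omega p_t\le\frac{2\Delta}d\cdot9t\omega p_t .
\]
As $t\le101\log(2K)$, we conclude that $\Delta\ge0.7d/(18t)\ge d/(3000\log(2K))$.
\end{proof}

To see that the theorem is tight, take the odd graph of degree $k\ge2$. Its vertices are the $(k-1)$-subsets of $[2k-1]$, and disjoint sets are adjacent. As noted in \cite{LV}, the sets avoiding a fixed element form a $k/(2k-1)$ fraction of the vertices and induce a matching. Replace each vertex by an independent set of size $\mu$, and each edge by a complete bipartite graph. The resulting graph is vertex-transitive, with $d=k\mu$ and $\log(2N/d)\le2k$. It has a set of more than half the vertices inducing maximum degree $\mu\le2d/\log(2N/d)$.

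Tight examples that are Cayley graphs arise in the same way from the dihedral Cayley graphs of \cite{GK}. These have degree $k+1$, order $2\cdot3^k$, and an induced matching on $3^k+1$ vertices. So the factor $\log r$ in Theorem \ref{t:main} cannot be kept for general groups.

\section{Concluding remarks}

The dependence on $\eps$ in Theorem \ref{t:main} does not extend to vertex-transitive graphs. Counting edges gives $\Delta(G[U])\ge2\eps d$ in every $d$-regular graph, and the blown-up odd graphs above have $\eps=1/(4k-2)$ and $\Delta(G[U])\le4\eps d$.

Theorem \ref{t:tight} determines $f(n,d,\eps)$ in general only up to a constant factor, and the constant given by our proof of Theorem \ref{t:main} is very small. When both $r$ and $\sqrt d\,\log r/r$ tend to infinity, the construction in Section \ref{sec:tight} gives $f(n,d,\eps)\le(1+o(1))\,d\log r/r$. We do not know whether the leading constant $1$ is correct.

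\end{document}
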